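\documentclass{article}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\one}{\mathbf 1}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Chow}{\mathbf{Chow}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hhat}{\widehat H}
\newcommand{\HD}{H_{\mathrm D}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\tw}[1]{\{#1\}}
\newcommand{\hm}{\mathrm{hom}}
\DeclareMathOperator{\Hom}{Hom}
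\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Special $L$-values of geometric motives\\ without mixed motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scholbach conjectured that the order and the leading coefficient of the $L$-function of a geometric motive over $\Z$ are governed by a perfect pairing with Arakelov motivic cohomology. He compared this with the conjectures of Beilinson, Soul\'e and Tate, assuming the existence of mixed motives over $\Q$, $\Fp$ and $\Z$ and four further conjectures. We remove these assumptions. The classical conjectures, with Beilinson's stated for Chow motives at all integers, imply Scholbach's conjecture for every geometric motive. They are equivalent to that conjecture together with the injectivity of the cycle class map on Chow motives over $\Q$ without cohomology in negative degrees. The motivic $t$-structures over $\Q$, $\Fp$ and $\Z$ become consequences.
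\end{abstract}

Scholbach \cite{Sch} has proposed a single conjecture on the $L$-functions of all geometric motives over $\Z$. We determine its relation to the classical conjectures without any hypothesis on mixed motives. In the notation of Section \ref{sect_Ar}, where $DK=K^\vee(1)[2]$, it reads as follows.

\begin{conj}[{\cite[Conjecture 0.1]{Sch}}]\label{conj_S}
Let $K$ be a geometric motive over $\Z$.
\begin{itemize}
\item[(P)] The Arakelov intersection pairings
$$\pi\colon \Hhat^k(K)\times H^{-k}(\Z,DK)_\R\to\R\qquad(k\in\Z)$$
are perfect pairings of finite-dimensional spaces, almost all of which are zero.
\item[(L)] The function $L(K,s)$ has a meromorphic continuation, and
$$\ord_{s=0}L(K,s)=-\chi(DK),\qquad L^*(K,0)\equiv\Pi(K)^{-1}\pmod{\Q^\times}.$$
Here $\chi$ is the Euler characteristic of motivic cohomology, and $\Pi(K)$ is the determinant of the pairings in (P).
\end{itemize}
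\end{conj}

The classical conjectures in question are Beilinson's conjecture on $L$-values (Conjecture \ref{conj_B}), Soul\'e's conjecture on the orders of $\zeta$-functions, and the following conjecture of Tate and Beilinson.
\begin{itemize}
\item[(T)] On smooth projective varieties over finite fields, the Tate conjecture holds, and rational and numerical equivalence agree up to torsion.
\end{itemize}

The main theorem of \cite{Sch} (Theorem 0.2, made precise in Theorem 5.9) compares the two sides under five assumptions. These are the existence of mixed motives over $\Q$, $\Fp$ and $\Z$, the agreement of $\pi$ with the height pairing, Deligne's conjecture on motives of rank one, the functional equation, and the order formula in (L) for all geometric motives. Its conclusion about special values is limited to the subcategory of accessible motives. We drop the five assumptions and this limitation. One statement about Chow groups appears instead, as part of the equivalence:
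\begin{itemize}
\item[(I)] If a Chow motive $M$ over $\Q$ has no Betti cohomology in negative degrees, then the cycle class map is injective on $\Hom(\one,M)$.
\end{itemize}

\begin{theo}\label{theo_main}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Beilinson's conjecture holds for all Chow motives over $\Q$, and Soul\'e's conjecture and \textup{(T)} hold.
\item Conjecture \ref{conj_S} holds for all geometric motives over $\Z$, and \textup{(I)} holds.
\end{enumerate}
\end{theo}

Statement (I) is a small part of the framework assumed in \cite{Sch}. It also follows from the conjectural injectivity of Abel--Jacobi maps over $\Q$. I do not know whether Conjecture \ref{conj_S} implies it. This is the one point where Theorem \ref{theo_main} falls short of a plain equivalence with Conjecture \ref{conj_S}; see Remark \ref{rema_I}.

Each implication has a version with a weaker hypothesis. The first gives the implication left open in \cite[Remark 5.10]{Sch}, without the assumptions made there.

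\begin{theo}\label{theo_var}
Beilinson's conjecture for smooth projective varieties over $\Q$, Soul\'e's conjecture and \textup{(T)} together imply \textup{(P)} for all geometric motives and \textup{(L)} for all accessible motives.
\end{theo}

\begin{theo}\label{theo_noI}
Conjecture \ref{conj_S} alone implies Soul\'e's conjecture, \textup{(T)}, and the weight-monodromy conjecture for smooth projective varieties over number fields. For every Chow motive over $\Q$ it implies part \textup{(B)} of Beilinson's conjecture (regulators and heights), and parts \textup{(A)} and \textup{(C)} (orders and values) for the alternating product over all cohomological degrees.
\end{theo}

In particular, mixed motives can be constructed from the conjectures on $L$-functions.

\begin{coro}\label{coro_mixed}
The statements in Theorem \ref{theo_main} imply the standard conjectures over $\Q$ and Deligne's conjecture on motives of rank one. They also imply that the categories of geometric motives over $\Fp$, $\Q$ and $\Z$ carry bounded $t$-structures for which $\ell$-adic realization is exact (for the perverse $t$-structure over $\Z[1/\ell]$). Objects $A$, $B$ of the hearts have weight filtrations with semisimple quotients, and $\Hom(A,B[k])=0$ for $k>0$, $k>1$ and $k>2$, respectively.
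\end{coro}

The proof replaces the intermediate extension of \cite{Sch}, which needs a $t$-structure, by a minimal extension of Chow motives. This construction is due to Wildeshaus \cite{Wi}, and it is available under (T). Three things then have to be proved. First, minimal extensions have the right Euler factors. This is the weight-monodromy conjecture, which we deduce from either side using Deligne's tensor power argument \cite[1.8.4]{De2}. Second, their motivic cohomology injects into that of the generic fiber. This is the vanishing missing in \cite[Remark 5.10]{Sch}. Soul\'e's conjecture controls only an alternating sum of the kernels, and we separate the terms by induction on hyperplane sections. Third, for the converse one needs K\"unneth projectors. We obtain them from the pole of the Riemann $\zeta$-function by means of determinants; see \cite{Ka} for a related use of determinant motives.

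We also show that $\pi$ induces Beilinson's height pairing. Scholbach \cite[Theorem 7.4]{Sch2} has a comparison up to logarithms of the bad primes. Our argument is a triangulated version of Scholl's description of heights by mixed motives \cite{Sc1}. That (T) and weight-monodromy control integral motivic cohomology was observed by Jannsen, see \cite{Sc3}. Flach and Morin \cite{FM} independently formulated (P) for proper regular schemes, and compare their special value conjecture with the Tamagawa number conjecture for smooth ones. The passage from vanishing statements to a motivic $t$-structure follows Hanamura \cite{Ha} and Bondarko \cite{Bo2}.

\section{Preliminaries}

\subsection{Motives}

We write $\DM(S)$ for the category of geometric (that is, constructible Beilinson) motives over $S$ \cite{CD}. Motives and Chow groups have rational coefficients. Put $K\tw n=K(n)[2n]$ and $H^k(S,K)=\Hom(\one,K[k])$, and let $h(X)=f_*\one$ for $f\colon X\to S$. Varieties are equidimensional, but need not be geometrically connected. The generic and closed points of $\Spec\Z$ are denoted $\eta$ and $i_p$.

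Let $\Chow(S)$ consist of the direct summands of finite sums of motives $h(X)\tw n$, with $X$ regular and projective over $S$. Over a perfect field these are the usual Chow motives. The category $\Chow(S)$ is the heart of a bounded weight structure \cite{Bo1,He}. Hence it generates $\DM(S)$ as a triangulated category, and
\begin{equation}\label{eqn_orth}
\Hom(A,B[k])=0\qquad(A,B\in\Chow(S),\ k>0).
\end{equation}
The functor $i_p^*$ preserves weights $\le0$, and $i_p^!$ preserves weights $\ge0$. The duality $DK=K^\vee\tw1$ on $\DM(\Z)$ preserves $\Chow(\Z)$ and exchanges $j_!$ and $j_*$ for open immersions $j$. It satisfies $Di_{p*}N=i_{p*}N^\vee$ and $i_p^!DK=(i_p^*K)^\vee$. By \cite[Theorem 8.2]{dJ}, every Chow motive over $\Q$ is a direct summand of $\eta^*K$ for some $K\in\Chow(\Z)$. Localization and continuity give long exact sequences
\begin{equation}\label{eqn_loc}
\to\bigoplus_p\Hom(i_p^*K,i_p^!K'[k])\to\Hom(K,K'[k])\to\Hom(\eta^*K,\eta^*K'[k])\to.
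\end{equation}
The \emph{accessible} motives form the triangulated subcategory generated by the $i_{p*}\DM(\Fp)$ and the $h(X)\tw n$ with $X$ regular, projective and flat over $\Z$.

The $\ell$-adic realization $M\mapsto M_\ell$ commutes with the six operations \cite{Ay,CD2}. For a motive $M$ over a field, $V^k_\ell(M)$ denotes its geometric $\ell$-adic cohomology in degree $k$. Over $\Q$ we also have $V^k_{\mathrm B}$ and $V^k_{\mathrm{dR}}$, and we omit the subscript when it does not matter. Thus $V^k(h(X)\tw n)=H^{k+2n}(X)(n)$, and $V^k$ of a Chow motive is pure of weight $k$. As in \cite{Sch}, we fix for each $p$ a prime $\ell\ne p$ and an embedding $\Ql\subset\mathbb C$. We write $I_p$ for inertia and $\Fr_p$ for the geometric Frobenius.

For $M\in\DM(\Q)$ put $M_p=i_p^*j_*M\in\DM(\Fp)$, where $j\colon\Spec\Q\to\Spec\Z_{(p)}$. There are natural maps from $H^k(\Q,M)$ to $H^k_p(M):=H^k(\Fp,M_p)$. If $M=\eta^*K$, there is a distinguished triangle
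\begin{equation}\label{eqn_cp}
i_p^!K\xrightarrow{c_p}i_p^*K\to M_p\to i_p^!K[1].
\end{equation}
We have $V_\ell^k(M_p)=H^k(I_p,M_\ell)$, whence a natural exact sequence
\begin{equation}\label{eqn_HS}
0\to V_\ell^{k-1}(M)_{I_p}(-1)\to V_\ell^k(M_p)\to V_\ell^k(M)^{I_p}\to0.
\end{equation}

\subsection{Arakelov motivic cohomology}\label{sect_Ar}

Our $K$ corresponds to the motive $K^\vee$ of \cite{Sch}. Thus
$$L(K,s)=\prod_p\prod_k\det\bigl(1-\Fr_pp^{-s}\mid V_\ell^k(i_p^*K)\bigr)^{(-1)^{k+1}},$$
and $\chi(K)=\sum(-1)^k\dim H^k(\Z,K)$. Let $\widehat\one_\R\to\one_\R\to\eta_*\HD$ be the triangle defining the real Arakelov motivic cohomology spectrum (\cite{HS}, \cite[Section 2.2]{Sch}). Applying $\Hom(K^\vee,-)$ gives a long exact sequence
\begin{equation}\label{eqn_Ar}
\to\Hhat^k(K)\to H^k(\Z,K)_\R\xrightarrow{r^k}\HD^k(\eta^*K)\xrightarrow{\delta}\Hhat^{k+1}(K)\to,
\end{equation}
where $r^k$ is the regulator to real Deligne cohomology. As $H^*(\Z,\one\tw1)=0$, we have $\Hhat^0(\one\tw1)=\HD^{-1}(\one\tw1)=\R$. An element $y\in H^{-k}(\Z,DK)$ is a map $K\to\one\tw1[-k]$, and $\pi(x,y)=y_*x$. Betti and de Rham cohomology give $\det\HD^*(\eta^*K)$ a $\Q$-structure. By \eqref{eqn_Ar}, the line $\det\Hhat^*(K)\otimes\det H^*(\Z,DK)_\R$ inherits one. Under (P), the pairings map this $\Q$-structure onto $\Pi(K)\Q\subset\R$.

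We use the following unconditional facts from \cite{Sch}.
\begin{enumerate}
\item[(F1)] The pairing $\HD^k(\eta^*K)\times\HD^{-1-k}(\eta^*DK)\to\R$ is perfect, and $\pi(\delta x,y)$ is the pairing of $x$ with the regulator of $y$ (Remark 2.6).
\item[(F2)] For $K=i_{p*}N$, the pairing $\pi$ is $\log p$ times the composition pairing of $H^k(\Fp,N)$ and $H^{-k}(\Fp,N^\vee)$ (Example 2.7).
\item[(F3)] The motives satisfying (P) form a thick subcategory. Those satisfying (P) and (L) form a triangulated subcategory (Theorem 5.5(i)).
\item[(F4)] Soul\'e's conjecture \cite{So} for a quasi-projective $f\colon Y\to\Spec\Z$ at $s=n$ is the order formula in (L) for $f_!\one\tw n$ (Theorem 5.12).
\end{enumerate}
An order formula always includes the assertion that both of its sides are defined.

\subsection{Beilinson's conjecture}\label{sect_B}

Let $M\in\Chow(\Q)$ and $i\in\Z$. Put $M^*=M^\vee\tw1$ and $i^*=-2-i$, so that $V^{i^*}(M^*)=V^i(M)^\vee(1)$. Let $\CH(M)=H^0(\Q,M)$, and let $\CH(M)_\hm$ and $N(M)$ be the kernel and image of $\CH(M)\to V^0_{\mathrm B}(M)$. The integral part $H^k(M)_\Z\subset H^k(\Q,M)$ is the unique subfunctor given by the image of $H^k(\Z,h(X)\tw n)$ when $M=\eta^*h(X)\tw n$ with $X$ regular and projective over $\Z$ \cite{Sc2}. Passing to direct summands, it is the image of $H^k(\Z,K)$ for every $K\in\Chow(\Z)$ with $\eta^*K=M$.

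The period map $\alpha_i\colon V^i_{\mathrm B}(M)^+_\R\to(V^i_{\mathrm{dR}}(M)/F^0)_\R$ is injective for $i\le-1$ and surjective for $i\ge-1$. Hence
\begin{equation}\label{eqn_Del}
\HD^k(M)=\coker\alpha_{k-1}\quad(k<0),\qquad\HD^k(M)=\ker\alpha_k\quad(k\ge0).
\end{equation}

We recall the height pairing of \cite[\S\S2--4]{Be2}. For motives over $\Q$, put $E_p^k=H^k(I_p,(-)_\ell)$ and $E^k_\infty=\HD^k$. The group $E_v^{-1}(\one\tw1)$ is $\Ql$ or $\R$, and the class $u_v$ of $u\in\Q^\times$ in it is $\ord_pu$ or $\log|u|$. Let $M=h(X)\tw n$, and represent $a\in\CH(M)_\hm$ and $b\in\CH(M^*)_\hm$ by cycles with disjoint supports. Let $G=h(X\setminus|a|)\tw n$, and consider the triangle of cohomology with supports
$$P\to M\to G\xrightarrow{\partial}P[1].$$
The cycles define maps $a'\colon\one\to P$ lifting $a$ and $b'\colon G\to\one\tw1$ extending $b$. Suppose that the classes of $a$ and $b$ in $E_v^0$ vanish. Then the class of $a'$ is $\partial\xi_v$ for some $\xi_v\in E_v^{-1}(G)$, and the \emph{link index} $\lambda_v=b'_*\xi_v$ does not depend on $\xi_v$. If all link indices exist, and the $\lambda_p$ are rational and almost all zero, the height is
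$$\langle a,b\rangle=\lambda_\infty-\sum_p\lambda_p\log p.$$
For a direct summand of $h(X)\tw n$ it is defined by restriction.

Finally, let $H^0(M,0)=N(M)$ and $H^0(M,i)=0$ for $i\ne0$, and put
$$H^1(M,i)=\begin{cases}H^{i+1}(M)_\Z&i\le-2,\\ \CH(M)_\hm&i=-1,\\0&i\ge0.\end{cases}$$
We state Beilinson's conjecture \cite{Be1,Be2,Ne} in the form given to it by Fontaine and Perrin-Riou \cite{Fo,FPR}. The Euler factors of $L(V^i(M),s)$ are the usual ones, formed with $V^i_\ell(M)^{I_p}$.

\begin{conj}[Beilinson's conjecture for $M$]\label{conj_B}
For every $i$, the groups below are finite-dimensional, $L(V^i(M),s)$ has a meromorphic continuation, and the following hold.
\begin{itemize}
\item[(A)] $\ord_{s=0}L(V^i(M),s)=\rho(M,i):=\dim H^1(M^*,i^*)-\dim H^0(M^*,i^*)$.
\item[(B)] For $i=-1$, the height pairing $H^1(M,-1)_\R\times H^1(M^*,-1)_\R\to\R$ is defined and perfect. For the other $i$, the regulators and their duals give exact sequences
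\begin{align*}
&0\to H^1(M,i)_\R\to\coker\alpha_i\to H^0(M^*,i^*)_\R^\vee\to0&&(i\le-2),\\
&0\to H^0(M,i)_\R\to\ker\alpha_i\to H^1(M^*,i^*)^\vee_\R\to0&&(i\ge0).
\end{align*}
\item[(C)] $L^*(V^i(M),0)\equiv\Pi(M,i)^{-1}\pmod{\Q^\times}$. Here $\Pi(M,i)\Q\subset\R$ is the image of the line
\begin{multline*}
\Delta(M,i)=\det H^0(M,i)\otimes{\det}^{-1}H^1(M,i)\otimes\det H^0(M^*,i^*)\\
\otimes{\det}^{-1}H^1(M^*,i^*)\otimes{\det}^{-1}V^i_{\mathrm B}(M)^+\otimes\det(V^i_{\mathrm{dR}}(M)/F^0)
\end{multline*}
under the isomorphism $\Delta(M,i)_\R\cong\R$ given by $\alpha_i$ and (B).
\end{itemize}
\end{conj}

\begin{rema}
The conjecture \emph{for varieties} is the case $M=h(X)\tw n$. It is \cite[Conjecture 5.14]{Sch} with $w=1-i$, rewritten as in the proof of \cite[Proposition 5.16]{Sch}. The rewriting uses that homological and numerical equivalence agree, which follows from (A) by Lemma \ref{lemm_standard}. The one difference is that \cite{Sch} states (C) for $i\ge-1$, and obtains the other values from the functional equation and Deligne's conjecture on motives of rank one (cf.\ \cite[5.6]{De1}). We state (C) on both sides of the center, so no functional equation is involved. Deligne's conjecture follows from (A) for Chow motives, again by Lemma \ref{lemm_standard}.
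\end{rema}

\subsection{Motives over finite fields}

The following consequences of (T) are well known.

\begin{lemm}\label{lemm_Fp}
Assume \textup{(T)}, and let $N,N'\in\DM(\Fp)$.
\begin{enumerate}[\upshape(a)]
\item The category $\Chow(\Fp)$ is semisimple abelian, and $\Hom(A,B[k])=0$ for $A,B\in\Chow(\Fp)$ and $k\neq0$. We have $N\cong\bigoplus N_m[-m]$ with Chow motives $N_m$. The summand $N_m[-m]$ has weight $-m$.
\item Realization identifies $H^k(\Fp,N)\otimes\Ql$ with the generalized $1$-eigenspace of $\Fr_p$ on $V^k_\ell(N)$. In particular, $\Hom(N,N')$ injects into $\bigoplus_k\Hom(V_\ell^k(N),V_\ell^k(N'))$.
\item The characteristic polynomial of $\Fr_p$ on $V_\ell^k(N)$ has rational coefficients, and its roots are Weil numbers.
\item Conjecture \ref{conj_S} holds for $i_{p*}N$.
\end{enumerate}
Conversely, \textup{(d)} for all $p$ and $N$ implies \textup{(T)}.
\end{lemm}

\begin{proof}
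Semisimplicity is Jannsen's theorem \cite{Ja}. The vanishing in (a) is \eqref{eqn_orth} together with Parshin's conjecture, which follows from (T) by \cite[Theorem 1.2]{Ge}. These two facts give the decomposition. So in (b)--(d) we may take $N$ to be a Chow motive. Then (b) is \cite[Theorem 2.9]{Ta}, and (c) is \cite[Theorem 2]{KM} together with the Weil conjectures.

For (d), let $r=\dim H^0(\Fp,N)$. By (a) and (F2), statement (P) holds and $\Pi(i_{p*}N)\equiv(\log p)^r$. By (b) and (c), $L(i_{p*}N,s)$ lies in $\Q(p^{-s})$ and has a pole of order $r$ at $s=0$. This gives (L).

Conversely, (P) for $i_{p*}h(X)\tw n$ says that rational and numerical equivalence agree. Then (L) says that the pole order of $\zeta(X,s)$ at $s=n$ is the rank of the group of numerical cycle classes. This implies the Tate conjecture \cite[Theorem 2.9]{Ta}.
\end{proof}

\section{Minimal extensions and their $L$-functions}

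Throughout this section and the next we assume (T).

\begin{defi}
A motive in $\Chow(\Z)$ is \emph{vertical} if it is a finite sum of motives $i_{p*}N$ with $N\in\Chow(\Fp)$. It is \emph{minimal} if it has no nonzero vertical summand. A \emph{minimal extension} of $M\in\Chow(\Q)$ is a minimal motive $\cM$ with $\eta^*\cM=M$.
\end{defi}

If $\cM$ is a minimal extension of $M$, then $D\cM$ is one of $M^*$. The next lemma is an instance of the theory in \cite{Wi}. We include the short proof.

\begin{lemm}\label{lemm_min}
Every object of $\Chow(\Z)$ is the sum of a minimal and a vertical motive. If $K$ is minimal, then all maps $c_p$ in \eqref{eqn_cp} vanish, and every direct sum decomposition of $\eta^*K$ lifts to $K$. Every Chow motive over $\Q$ has a minimal extension.
\end{lemm}

\begin{proof}
Let $K\in\Chow(\Z)$. For almost all $p$, the complex $K_\ell$ is lisse near $p$. A summand $i_{p*}N$ of $K$ then has $N_\ell=0$, so $N=0$ by Lemma \ref{lemm_Fp}(b). At each of the other primes we can split off only finitely many nonzero summands $i_{p*}N$, because $i_p^*K$ is a finite sum of shifts of simple objects. This proves the first assertion.

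The source of $c_p$ has weights $\ge0$ and its target has weights $\le0$. By Lemma \ref{lemm_Fp}(a), it is given by a map between the summands of weight zero. If $c_p\ne0$, there are thus a simple Chow motive $N$ and maps $N\to i_p^!K$ and $i_p^*K\to N$ whose composite with $c_p$ is the identity. By adjunction, $i_{p*}N$ is a summand of $K$.

Let $K$ be minimal. By \eqref{eqn_loc} and weights, $\End(K)\to\End(\eta^*K)$ is surjective, and its kernel is spanned by composites $K\to i_{p*}i_p^*K\to i_{p*}i_p^!K\to K$. Since $c_p=0$, this kernel has square zero. Hence idempotents lift. Finally, every Chow motive over $\Q$ is a summand of some $\eta^*K$, and we may take $K$ minimal.
\end{proof}

Let $\cM$ be a minimal extension of $M$. By the lemma,
\begin{equation}\label{eqn_split}
M_p\cong i_p^*\cM\oplus i_p^!\cM[1],
\end{equation}
with summands of weights $\le0$ and $\ge1$. Hence $H^k(\Fp,i_p^!\cM)$ equals $H_p^{k-1}(M)$ for $k\le0$. From \eqref{eqn_loc} we get, for $k\le0$, exact sequences
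\begin{equation}\label{eqn_C}
0\to C^k(M)\to H^k(\Z,\cM)\to H^k(M)_\Z\to0,
\end{equation}
where
$$C^k(M):=\coker\Bigl(H^{k-1}(\Q,M)\to\bigoplus_pH_p^{k-1}(M)\Bigr)$$
is functorial in $M$. Moreover $H^0(M)_\Z=\CH(M)$, and $H^k(\Z,\cM)=0$ for $k>0$.

The Euler factors of $\cM$ are controlled by the following statement.
\begin{itemize}
\item[(W)] For all $M\in\Chow(\Q)$, all $k$ and all $p$, the eigenvalues of $\Fr_p$ on $V_\ell^k(M)^{I_p}$ have weight $\le k$.
\end{itemize}
These eigenvalues are Weil numbers by \eqref{eqn_HS} and Lemma \ref{lemm_Fp}(c). By the proof of \cite[1.8.4]{De2}, statement (W) for all choices of $\ell$ is equivalent to the weight-monodromy conjecture for smooth projective varieties over number fields.

\begin{lemm}\label{lemm_W}
Suppose that $1$ is not an eigenvalue of $\Fr_p$ on $V_\ell^k(h(X)\tw n)^{I_p}$, for any smooth projective $X/\Q$, any $n$ and $p$, and any $k\le-3$. Then \textup{(W)} holds.
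\end{lemm}

\begin{proof}
It suffices to treat $M=h(X)$. Write $V^k=V^k_\ell(M)$. Let $P_k$ and $Q_k$ be the characteristic polynomials of $\Fr_p$ on $(V^k)^{I_p}$ and $(V^k)_{I_p}(-1)$. By \eqref{eqn_HS} and Lemma \ref{lemm_Fp}(c), the product $P_kQ_{k-1}$ has rational coefficients. Hard Lefschetz and Poincar\'e duality give $V^k\cong(V^k)^\vee(-k)$, so the roots of $Q_k$ are the numbers $p^{k+1}/\gamma$, for $\gamma$ a root of $P_k$. By induction on $k$, all $P_k$ and $Q_k$ have rational coefficients.

Suppose that $P_k$ has a root $\gamma$ of weight $w>k$. Then $\bar\gamma$ is a root as well. So $p^{2w}=(\gamma\bar\gamma)^2$ is an eigenvalue on the inertia invariants of $(V^k)^{\otimes4}\subset V_\ell^{4k}(h(X^4))$. Thus $1$ is an eigenvalue on $V_\ell^{4(k-w)}(h(X^4)\tw{2w})^{I_p}$, contrary to the hypothesis.
\end{proof}

\begin{prop}\label{prop_stalk}
Assume \textup{(W)}, and let $\cM$ be a minimal extension of $M$.
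\begin{enumerate}[\upshape(a)]
\item The natural map $V^k_\ell(i_p^*\cM)\to V^k_\ell(M)^{I_p}$ is an isomorphism. Hence
$$L(\cM,s)=\prod_iL(V^i(M),s)^{(-1)^i}.$$
\item If $\tilde a\in H^0(\Z,\cM)$ has homologically trivial generic fiber, then $i_p^*\tilde a=0$ for all $p$.
\item An endomorphism of $M$ which is the identity on $V^{k-2}(M)$ is the identity on $C^k(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
By (W) for $M$ and $M^\vee$, the right hand term of \eqref{eqn_HS} has Frobenius weights $\le k$ and the left hand term has weights $\ge k+1$. The summands of $V_\ell^k(M_p)$ given by \eqref{eqn_split} also have weights $\le k$ and $\ge k+1$. This proves (a). Part (b) follows from (a) and Lemma \ref{lemm_Fp}(b).

For $k\le0$, the space $V_\ell^{k-1}(M)^{I_p}$ has negative weights. By Lemma \ref{lemm_Fp}(b) and \eqref{eqn_HS}, the group $H_p^{k-1}(M)$ therefore embeds naturally in $V_\ell^{k-2}(M)_{I_p}(-1)$. This gives (c).
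\end{proof}

\section{When is the Arakelov intersection pairing perfect?}

We first identify the pairing on homologically trivial cycles. This takes the place of \cite[Conjecture 5.6]{Sch}.

\begin{prop}\label{prop_height}
Assume \textup{(W)}, and let $\cM$ be a minimal extension of $M$. Let $a\in\CH(M)_\hm$ and $b\in\CH(M^*)_\hm$. Choose extensions $\tilde a\colon\one\to\cM$ and $\tilde b\colon\cM\to\one\tw1$, and a lift $\hat a\in\Hhat^0(\cM)$ of $\tilde a$. Then the height $\langle a,b\rangle$ is defined, and equals $\pi(\hat a,\tilde b)$ up to a universal sign.
\end{prop}

\begin{proof}
By Proposition \ref{prop_stalk}(b) and \eqref{eqn_Del}, the classes of $a$ and $b$ in $E_v^0$ vanish for all $v$. So the link indices exist. After adding a complement and a minimal extension of it, we may assume $M=h(X)\tw n$ and use the notation of Section \ref{sect_B}.

Choose a distinguished triangle
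$$\one\xrightarrow{\tilde a}\cM\xrightarrow{g}\cG\xrightarrow{\partial}\one[1].$$
As $H^0(\Z,\one\tw1)=0$, we have $\tilde b=\beta g$ for some $\beta\colon\cG\to\one\tw1$. Complete $(a',\mathrm{id}_M)$ to a morphism of triangles by a map $\varphi\colon\eta^*\cG\to G$. The maps $b'\varphi$ and $\eta^*\beta$ agree on $M$. Hence $b'\varphi=\eta^*\beta+u\partial$ for some $u\in\Hom_{\DM(\Q)}(\one[1],\one\tw1)=\Q^\times\otimes\Q$. Given any $z_v\in E_v^{-1}(\eta^*\cG)$ with $\partial z_v=1$, we may take $\xi_v=\varphi_*z_v$. Therefore
$$\lambda_v=\beta_*z_v+u_v.$$

Since $i_p^*\tilde a=0$, we can choose $z_p$ in the image of $H^{-1}(\Fp,i_p^*\cG)$. Then $\beta_*z_p$ comes from $H^{-1}(\Fp,\one\tw1)=\Fp^\times\otimes\Q=0$. So $\lambda_p=\ord_pu$ is rational, and zero for almost all $p$. The product formula now gives $\langle a,b\rangle=\beta_*z_\infty$.

That $\hat a$ lifts $\tilde a$ means that the composites $\cM^\vee\to\widehat\one_\R\to\one_\R$ and $\cM^\vee\to\one\to\one_\R$ agree. Complete this square to a morphism from the triangle $\cG^\vee\to\cM^\vee\to\one$ to the triangle $\eta_*\HD[-1]\to\widehat\one_\R\to\one_\R$. Up to sign, its first component is an element $z_\infty\in\HD^{-1}(\eta^*\cG)$ with $\partial z_\infty=1$ and $\delta z_\infty=\pm g_*\hat a$. Hence $\pi(\hat a,\tilde b)=\beta_*g_*\hat a=\pm\delta\beta_*z_\infty$.
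\end{proof}

\begin{theo}\label{theo_comp}
Assume \textup{(W)}. Let $\cM$ be a minimal extension of $M$, and suppose that $C^k(M)=C^k(M^*)=0$ for all $k\le0$. Then \textup{(P)} holds for $\cM$ if and only if \textup{(B)} holds, with finite-dimensional groups, for $M$ and all $i$. In that case
$$-\chi(D\cM)=\sum_i(-1)^i\rho(M,i),\qquad\Pi(\cM)\equiv\prod_i\Pi(M,i)^{(-1)^i}\pmod{\Q^\times}.$$
\end{theo}

\begin{proof}
By \eqref{eqn_C}, we have $H^k(\Z,\cM)=H^k(M)_\Z$ and $H^k(\Z,D\cM)=H^k(M^*)_\Z$, and these vanish for $k>0$. We examine the pairing on $\Hhat^k(\cM)$ using \eqref{eqn_Ar}, \eqref{eqn_Del} and (F1).

For $k<0$, perfectness means $\Hhat^k(\cM)=0$. Taken for all $k<0$, this says that $r^k$ is bijective for $k\le-2$ and that $r^{-1}$ is injective. The first condition is (B) for $i\le-3$.

For $k>0$, we have $\Hhat^k(\cM)=\ker\alpha_{k-1}/H^0(M,k-1)_\R$, and this is paired with $H^{-k}(M^*)_\Z$ through the regulator. So perfectness is (B) for $i=k-1$.

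For $k=0$, the pairing induces a morphism of exact sequences
$$\begin{array}{ccccccccc}
0&\to&\coker r^{-1}&\to&\Hhat^0(\cM)&\to&\CH(M)_{\hm,\R}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&N(M^*)_\R^\vee&\to&\CH(M^*)_\R^\vee&\to&\CH(M^*)_{\hm,\R}^\vee&\to&0.
\end{array}$$
The left map is surjective because $N(M^*)_\R\subset\HD^0(M^*)$. So the middle map is bijective if and only if both outer maps are. By Proposition \ref{prop_height}, bijectivity of the right map is (B) for $i=-1$. Bijectivity of the left map, together with the injectivity of $r^{-1}$, is (B) for $i=-2$. This proves the equivalence.

The formula for $\chi$ follows from the definition of $\rho$. The $\Q$-line defining $\Pi(\cM)$ is
$$\det H^*(\Z,\cM)\otimes\det H^*(\Z,D\cM)\otimes{\det}^{-1}V^*_{\mathrm B}(M)^+\otimes\det(V^*_{\mathrm{dR}}(M)/F^0).$$
The filtrations of $\CH(M)$ and $\CH(M^*)$ by homologically trivial cycles identify it with $\bigotimes_i\Delta(M,i)^{(-1)^i}$. The determinant of the middle map in the diagram is the product of the determinants of the outer maps. So the trivialization of this line over $\R$ is made from the $\alpha_i$ and the isomorphisms listed above, each used once. These are the maps which trivialize the lines $\Delta(M,i)_\R$. The two trivializations therefore agree up to sign.
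\end{proof}

Both hypotheses of Theorem \ref{theo_comp} are forced by perfectness.

\begin{theo}\label{theo_perfect}
If \textup{(P)} holds for all geometric motives, then \textup{(W)} holds, and $C^k(M)=0$ for all $M\in\Chow(\Q)$ and all $k\le0$.
\end{theo}

\begin{proof}
Let $\cM$ be a minimal extension of $M$, and let $j\colon\Spec\Z[1/p]\to\Spec\Z$. The group $\Hhat^m(j_!j^*\cM)$ is dual to $H^{-m}(\Z[1/p],j^*D\cM)_\R$, which vanishes for $m<0$ by \eqref{eqn_orth}. The triangle $j_!j^*\cM\to j_*j^*\cM\to i_{p*}M_p$ then shows that $\Hhat^k(j_*j^*\cM)\to H^k_p(M)_\R$ is surjective for $k\le-2$. Hence $H^k(\Q,M)\to H_p^k(M)$ is surjective for these $k$.

By Lemma \ref{lemm_Fp}(b) and \eqref{eqn_HS}, the generalized $1$-eigenspace of $\Fr_p$ on $V_\ell^k(M)^{I_p}$ is thus spanned by the image of $H^k(\Q,M)$. This image is fixed by $\mathrm{Gal}(\overline\Q/\Q)$, so it is zero, $V^k_\ell(M)$ being pure of weight $k\ne0$ at the good primes. Lemma \ref{lemm_W} gives (W).

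For $k<0$, the map $r^k$ is injective, because $\Hhat^k(\cM)=0$. As it factors through $H^k(\Q,M)_\R$, we get $C^k(M)=0$. Finally, let $y\in C^0(M^*)\subset\Hom(\cM,\one\tw1)$. By \eqref{eqn_loc}, it is a sum of maps which factor through the motives $i_{p*}i_p^*\cM$. The map
$$\Hhat^0(\cM)\to\Hhat^0(i_{p*}i_p^*\cM)=H^0(\Fp,i_p^*\cM)_\R$$
is zero by Proposition \ref{prop_stalk}(b). So $\pi(-,y)=0$, and $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_noI}]
Conjecture \ref{conj_S} implies Soul\'e's conjecture by (F4), and (T) for every $\ell$ by Lemma \ref{lemm_Fp}. So Theorem \ref{theo_perfect} applies, for every choice of $\ell$. The remaining assertions follow from Theorem \ref{theo_comp} and Proposition \ref{prop_stalk}(a).
\end{proof}

\section{Special $L$-values}

\subsection{From the conjectures of Beilinson, Soul\'e and Tate}

Part (A) for the pair $(M^*,-2)$ is Tate's formula
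\begin{equation}\label{eqn_pole}
\dim N(M)=-\ord_{s=1}L(V^0(M)^\vee,s).
\end{equation}
For a smooth projective variety $X/\Q$ of dimension $d$, let $\omega$ be the class of a hyperplane section. For $j\le d$, let $\theta^j$ be the inverse of $\omega^{d-j}\colon H^j(X)\to H^{2d-j}(X)(d-j)$.

\begin{lemm}\label{lemm_standard}
Part \textup{(A)} for varieties implies the standard conjectures over $\Q$. In particular, each $\theta^j$ is induced by a cycle defined over $\Q$, and homological and numerical equivalence agree. Part \textup{(A)} for Chow motives implies Deligne's conjecture: a homological motive of rank one over $\Q$ is a Tate twist of the motive $[\varepsilon]$ of a character $\varepsilon$ of order at most two.
\end{lemm}

\begin{proof}
Let $2n\le d$. By hard Lefschetz and \eqref{eqn_pole}, the injection
$$\omega^{d-2n}\colon N(h(X)\tw n)\to N(h(X)\tw{d-n})$$
is a map between spaces of the same dimension, hence bijective. Varieties over number fields are varieties over $\Q$, so this is the standard conjecture $A$ for all varieties over $\overline\Q$. In characteristic zero it implies the others \cite[\S\S4--5]{Kl}. Averaging over Galois conjugates gives a cycle over $\Q$ inducing $\theta^j$.

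Part (A) includes that Chow groups are finite-dimensional. Idempotents lift along surjections of finite-dimensional algebras, so a homological motive of rank one comes from a Chow motive $M$. After a twist, its cohomology lies in degree zero. For good $p$, the eigenvalue of $\Fr_p$ on $V_\ell^0(M)$ is rational by the Lefschetz trace formula, and has absolute value $1$. So the Galois action is given by a character $\varepsilon$ with $\varepsilon^2=1$. Apply \eqref{eqn_pole} to $M\otimes[\varepsilon]$ and its dual. The pole of $\zeta(s)$ gives maps $\one\to M\otimes[\varepsilon]\to\one$ which are isomorphisms in cohomology. Hence $M\otimes[\varepsilon]\cong\one$ as homological motives.
\end{proof}

\begin{prop}\label{prop_vanish}
Assume \textup{(T)}, Soul\'e's conjecture, and part \textup{(A)} for varieties. Then \textup{(W)} holds, and $C^k(M)=0$ for all $M\in\Chow(\Q)$ and all $k\le0$.
\end{prop}

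\begin{proof}
By functoriality of $C^k$ we may assume $M=h(X)\tw n$. For $i\le-3$, part (A) says that $L(V^i(M),s)$ has order zero at $s=0$. The product over the good primes converges absolutely near $s=0$, and the other Euler factors have no zeros. So none of them has a pole at $s=0$, and Lemma \ref{lemm_W} gives (W).

Let $\cM$ be a minimal extension of $M$, and let $d=\dim X$. Extend $X$ to a smooth projective scheme $Y$ over an open subset of $\Spec\Z$, with structure map $f\colon Y\to\Spec\Z$. The motives $D\cM$ and $f_!\one\tw{d+1-n}$ both have generic fiber $M^*$, so they agree over some nonempty open subset. The order formula is additive in triangles. It holds for motives supported at finitely many primes by Lemma \ref{lemm_Fp}(d), and for $f_!\one\tw{d+1-n}$ by (F4). Hence it holds for $D\cM$. That is, $H^*(\Z,\cM)$ is finite-dimensional and
$$\ord_{s=0}L(D\cM,s)=-\sum_k(-1)^k\dim H^k(\Z,\cM).$$
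On the other hand, Proposition \ref{prop_stalk}(a) and (A) give
$$\ord_{s=0}L(D\cM,s)=\sum_i(-1)^i\rho(M^*,i)=-\sum_k(-1)^k\dim H^k(M)_\Z.$$
By \eqref{eqn_C} we obtain
\begin{equation}\label{eqn_alt}
\sum_{k\le0}(-1)^k\dim C^k(M)=0.
\end{equation}

We now argue by induction on $d$, for all $n$ at once. Let $\iota\colon Z\to X$ be a smooth hyperplane section (empty if $d=0$), so that $\iota_*\iota^*$ is multiplication by $\omega$. Fix $k\le0$ and put $j=k-2+2n$. Then $V^{k-2}(M)=H^j(X)(n)$. Suppose $j\neq d$. By Lemma \ref{lemm_standard}, the identity of $H^j(X)$ is induced by the correspondence $\theta^j\omega^{d-j}$ if $j<d$, and by $\omega^{j-d}\theta^{2d-j}$ if $j>d$. In both cases this is an endomorphism of $M$ which factors through some $h(Z)\tw{n'}$. It acts on $C^k(M)$ as the identity by Proposition \ref{prop_stalk}(c), and as zero by induction. Hence $C^k(M)=0$ unless $j=d$. At most one term is left in \eqref{eqn_alt}, so it vanishes too.
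\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_var}, and of (i) $\Rightarrow$ (ii) in Theorem \ref{theo_main}]
By Proposition \ref{prop_vanish}, the hypotheses of Theorem \ref{theo_comp} hold for all $M$. That theorem and Proposition \ref{prop_stalk}(a) show that Beilinson's conjecture for $M$ implies Conjecture \ref{conj_S} for every minimal extension of $M$. By Lemmas \ref{lemm_min} and \ref{lemm_Fp}(d), it implies Conjecture \ref{conj_S} for every $K\in\Chow(\Z)$ with generic fiber $M$.

Under the hypotheses of Theorem \ref{theo_var}, this covers the motives $h(X)\tw n$ with $X$ regular and projective over $\Z$. By (F3) and Lemma \ref{lemm_Fp}(d), we get (L) for accessible motives, and (P) for their thick closure, which is $\DM(\Z)$.

Under (i), it covers all of $\Chow(\Z)$, which generates $\DM(\Z)$ as a triangulated category. It remains to check (I). If $V^{-1}(M)=0$, then $L(V^{-1}(M^*),s)=1$. So (A) for $(M^*,-1)$ gives $\CH(M)_\hm=0$.
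\end{proof}

\subsection{Back to Beilinson's conjecture}

In this subsection we assume Conjecture \ref{conj_S} for all geometric motives. Then (T) and the conclusions of Theorem \ref{theo_perfect} hold. In particular, Chow motives over $\Q$ have finite-dimensional endomorphism algebras. Every complete system of orthogonal idempotents modulo homological equivalence therefore lifts to rational equivalence.

\begin{lemm}\label{lemm_count}
If $M\in\Chow(\Q)$ and $V^i(M)=0$ for $i<0$, then
$$\dim\CH(M)=-\ord_{s=1}L(V^0(M)^\vee,s).$$
\end{lemm}

\begin{proof}
Let $\cM$ be a minimal extension of $M$. By Proposition \ref{prop_stalk}(a),
$$L(D\cM,s)=L(V^0(M)^\vee,s+1)\prod_{i\le-3}L(V^i(M^*),s)^{(-1)^i}.$$
By (W), the factors with $i\le-3$ are holomorphic and nonzero for $\operatorname{Re}s>-\frac12$. So the first factor is meromorphic there, and its order at $s=0$ is $-\chi(\cM)$. For $k<0$, the group $H^k(\Z,\cM)$ injects into $\HD^k(M)$, which is zero by \eqref{eqn_Del}. Since $C^0(M)=0$, we get $\chi(\cM)=\dim\CH(M)$.
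\end{proof}

\begin{prop}\label{prop_Kunneth}
If \textup{(I)} holds, then the K\"unneth projectors of every smooth projective variety $X/\Q$ are induced by cycles defined over $\Q$.
\end{prop}

\begin{proof}
Let $d=\dim X$, and let $e_m$ be the projector onto $H^m(X)$. Suppose that $j\le d$, and that $e_m$ and $e_{2d-m}$ are algebraic for all $m<j$. We prove the same for $m=j$. We may assume $r:=\dim H^j(X)>0$.

Lifting $1-\sum_{m<j}e_m$ gives a summand $R$ of $h(X)$ with cohomology $\bigoplus_{m\ge j}H^m(X)$. Let $\Lambda$ be the summand of $R^{\otimes r}$ on which the symmetric group acts by the sign if $j$ is even, and trivially if $j$ is odd. Its lowest cohomology is the line $\det H^j(X)$, in degree $rj$. So $M=(\Lambda\otimes\Lambda)\tw{rj}$ has no cohomology in negative degrees, and
$$V^0(M)=(\det H^j(X))^{\otimes2}(rj).$$
The form $q(x,y)=\int_Xxy\,\omega^{d-j}$ on $H^j(X)$ is nondegenerate. On $\ell$-adic cohomology it is Galois equivariant with values in $\Ql(-j)$. Hence the Galois action on $V_\ell^0(M)$ is trivial, and $L(V^0(M)^\vee,s)=\zeta(s)$. By Lemma \ref{lemm_count} and (I), the line $V^0_{\mathrm B}(M)$ is spanned by the class of a cycle on $X^{2r}$. In terms of a basis $x_1,\dots,x_r$ of $H^j(X(\mathbb C),\Q)$, and omitting twists, the class
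$$\sum_{\sigma,\tau\in S_r}\operatorname{sgn}(\sigma\tau)\,x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(r)}\otimes x_{\tau(1)}\otimes\dots\otimes x_{\tau(r)}$$
is therefore algebraic.

For each $t<r$, contract the factors $t$ and $r+t$ with $q$. This preserves algebraic classes, since it consists of restricting to a diagonal, multiplying by $\omega^{d-j}$ and pushing forward. The result is $\pm(r-1)!\sum c_{ab}\,x_a\otimes x_b$, where the $c_{ab}$ are the cofactors of the matrix $(q(x_a,x_b))$. By Cramer's rule, this correspondence acts on $H^{2d-j}(X)$ as a nonzero rational multiple of $\theta^j$. It is zero in all other degrees. Composing with $\omega^{d-j}$ on either side gives nonzero rational multiples of $e_j$ and $e_{2d-j}$.
\end{proof}

\begin{proof}[Proof of (ii) $\Rightarrow$ (i) in Theorem \ref{theo_main}]
Theorem \ref{theo_noI} gives Soul\'e's conjecture, (T) and (B). Let $M\in\Chow(\Q)$. By Proposition \ref{prop_Kunneth} and lifting of idempotents, $M=\bigoplus_kM_k$, where $M_k$ has cohomology only in degree $k$.

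We claim that all spaces in $\Delta(M_k,i)$ vanish if $k\ne i$. This is clear for the realizations, and for $i\ne-1$ the rest follows from (B). If $i=-1$, one of $M_k$ and $M_k^*$ has its cohomology in a degree $\ge0$. By (I), it has no nonzero homologically trivial cycles. As the height pairing is perfect, neither has the other.

It follows that the data attached to $(M,i)$ and to $(M_i,i)$ are the same, and that $\rho(M_i,k)=0$ and $\Pi(M_i,k)\equiv1$ for $k\neq i$. Let $\cM_i$ be a minimal extension of $M_i$. By Proposition \ref{prop_stalk}(a), we have $L(\cM_i,s)=L(V^i(M),s)^{(-1)^i}$. By Theorem \ref{theo_comp}, statement (L) for $\cM_i$ is (A) and (C) for $(M,i)$.
\end{proof}

\begin{rema}\label{rema_I}
Lemma \ref{lemm_count} shows that Conjecture \ref{conj_S} produces the number of cycles predicted by Tate's formula \eqref{eqn_pole}, but counts them modulo rational equivalence. Given Conjecture \ref{conj_S}, statement (I) is thus equivalent to \eqref{eqn_pole} for the motives of that lemma. So (I) may be replaced by Tate's formula in Theorem \ref{theo_main}(ii). Since Beilinson's conjecture implies (I), any deduction of it from Conjecture \ref{conj_S} alone would have to prove (I).
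\end{rema}

\subsection{Relation to mixed motives}

\begin{proof}[Proof of Corollary \ref{coro_mixed}]
The first assertion is Lemma \ref{lemm_standard}. For the rest we use the following criterion \cite[Theorem 1.2.1]{Bo2}. Let a triangulated category be generated by full semisimple abelian subcategories $\cA_w$, $w\in\Z$. Suppose that $\Hom(\cA_w,\cA_{w'}[k])=0$ if $k<0$, if $k>w-w'$, and if $k=0$ and $w\ne w'$. Then the extension closure of the $\cA_w$ is the heart of a bounded $t$-structure, and its objects have functorial filtrations with quotients in the $\cA_w$.

Over $\Fp$ and $\Q$, let $\cA_w$ consist of the $M[w]$, where $M$ is a Chow motive with cohomology only in degree $w$. These generate, by \cite{KM} and Proposition \ref{prop_Kunneth}. Over $\Fp$, Lemma \ref{lemm_Fp} gives the hypotheses of the criterion, and shows that $\Hom(\cA_w,\cA_{w'}[k])=0$ for all $k\ne0$.

Over $\Q$, let $M$ have cohomology only in degree $t$. For $k<0$, the kernel of $H^k(\Q,M)\to\bigoplus_pH^k_p(M)$ is $H^k(M)_\Z$. By (B) and the proof of Proposition \ref{prop_stalk}(c), both this kernel and the target vanish unless $k=t+1$. By (A), we have $\CH(M)_\hm=0$ unless $t=-1$. Thus $H^k(\Q,M)$ vanishes unless $k=t+1\le0$ or $k=t=0$, and in the last case it equals $N(M)$. Apply this to $M_1^\vee\otimes M_2$ for $M_1[w]\in\cA_w$ and $M_2[w']\in\cA_{w'}$. We find that $\Hom(\cA_w,\cA_{w'}[k])=0$ unless $k=1$ and $w>w'$, or $k=0$ and $w=w'$. Moreover, $\cA_w$ is the category of homological motives of weight $w$. It is semisimple abelian by Lemma \ref{lemm_standard} and \cite{Ja}.

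Over $\Z$, let $\cA_w$ consist of the finite sums of objects of two kinds. The first are the $i_{p*}N$ with $N\in\cA_w(\Fp)$. The second are the $A=\cM[w]$, where $\cM$ is a minimal extension of a Chow motive with cohomology only in degree $w-1$. They generate by Lemma \ref{lemm_min}, and the vanishing for $k>w-w'$ is \eqref{eqn_orth}. By Proposition \ref{prop_stalk}(a) and duality, the realizations of $i_p^*A$ and $i_p^!A$ lie in degrees $-1$ and $1$. By Lemma \ref{lemm_Fp}(b), the groups $\Hom(A,i_{p*}N[k])$ and $\Hom(i_{p*}N,A[k])$ vanish for $k\ne1$. Likewise, for $A'$ of the second kind, $\Hom(i_p^*A,i_p^!A'[k])=0$ for $k\ne2$. By \eqref{eqn_loc},
$$\Hom(A,A'[k])=\Hom(\eta^*A,\eta^*A'[k])\qquad(k\le0\text{ or }k\ge3).$$
The remaining hypotheses of the criterion, and the vanishing for $k>2$, now follow from the cases of $\Fp$ and $\Q$.

In all three cases the objects of $\cA_w$ realize to objects of the $\ell$-adic heart. Over $\Z[1/\ell]$ this follows from the degrees of $i_p^*A$ and $i_p^!A$ found above, since (W) holds for every choice of $\ell$. Hence realization is $t$-exact.
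\end{proof}

\end{document}
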